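\documentclass[letterpaper,12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[DIV14]{typearea}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Yb}{\mathbb{Y}}
\newcommand{\Ub}{\mathbb{U}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\varkappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\ab}{\boldsymbol\alpha}
\newcommand{\bb}{\boldsymbol\beta}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\Pl}{\mathbf{Pl}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\q}{\mathfrak{q}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

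\title[A Short Proof of the Law of Large Numbers]
{A Short Proof of the Law of Large Numbers for Infinite Random Matrices over a Finite Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ergodic conjugation-invariant measures on infinite uni-uppertriangular matrices over a finite field are indexed by two sequences of parameters and a Plancherel parameter $\ga$. Vershik and Kerov predicted that the two sequences determine the growth rates of the rows and columns of the Young diagram that records the Jordan type of the $n\times n$ corner. Bufetov and Petrov proved this for $\ga=0$ by means of a randomized Robinson--Schensted--Knuth algorithm. Gorin recently found a shorter argument, which covers all $\ga$ and all Macdonald parameters.

We give a simpler proof in the same generality. It rests on one inequality, a direct consequence of the Pieri and branching rules, which removes the first row of a diagram together with the largest parameter. Iterating this inequality bounds the distribution of the first $k$ rows by a multinomial one, and the Law of Large Numbers follows from Hoeffding's inequality.
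\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The model and the theorem are recalled in \S\S\ref{sub:matrices}--\ref{sub:LLN}. In \S\ref{sub:method} we explain the idea of the proof and compare it with earlier work.

\subsection{Random triangular matrices over a finite field}\label{sub:matrices}

Fix a prime power $\q$, and write $\Ub$ for the compact group of infinite uppertriangular matrices over $F_\q$ with ones on the diagonal. The Jordan block sizes of the top left $n\times n$ corner of such a matrix form a Young diagram $\la(n)$ with $n$ boxes, the \emph{Jordan type} of the corner. A probability measure on $\Ub$ is \emph{central} if corners of the same Jordan type are equally likely. Extreme points of the set of central measures are called \emph{ergodic}.

Consider parameters
\begin{align}\label{params}
\ab=(\al_1\ge\al_2\ge\ldots\ge0),\qquad
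\bb=(\be_1\ge\be_2\ge\ldots\ge0),\qquad \ga\ge0,
\end{align}
normalized by
\begin{align}\label{normalization}
\sum_{i\ge1}\al_i+\frac{1}{1-\q^{-1}}\Big(\ga+\sum_{i\ge1}\be_i\Big)=1.
\end{align}
There is an ergodic central measure $\rho^{\ab;\bb;\ga}$ under which each $n\times n$ corner of Jordan type $\la$ has probability
\begin{align}\label{cylinder}
\q^{-n(n-1)/2+\sum_i(i-1)\la_i}\,(1-\q^{-1})^{-n}\,Q_\la(\ab;\bb;\Pl_\ga\,|\,0,\q^{-1}),
\end{align}
see Gorin--Kerov--Vershik \cite[Prop.~4.7]{GKV}. The last factor is a specialization of a Hall--Littlewood function, in the notation of \S\ref{sec:prelim}. Kerov \cite{Kerov} conjectured, and Matveev \cite{Matveev} proved, that there are no other ergodic central measures. We will not use this classification.

The number of $n\times n$ uni-uppertriangular matrices of Jordan type $\la$ is
\begin{align*}
\q^{n(n-1)/2-\sum_i(i-1)\la_i}\,(1-\q^{-1})^{n}\,n!\,P_\la(\Pl_1\,|\,0,\q^{-1}),
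\end{align*}
see Fulman \cite[Thm.~1]{Fulman} and \cite[\S4]{GKV}. Multiplying it by \eqref{cylinder} gives
\begin{align}\label{HL_measure}
\rho^{\ab;\bb;\ga}\big(\la(n)=\la\big)
=n!\,Q_\la(\ab;\bb;\Pl_\ga\,|\,0,\q^{-1})\,P_\la(\Pl_1\,|\,0,\q^{-1}).
\end{align}

\subsection{Law of Large Numbers}\label{sub:LLN}

Let $\la_i$ and $\la'_i$ denote the row and column lengths of $\la$. The purpose of this paper is to give a short proof of the following statement.

\begin{theorem}[Bufetov--Petrov \cite{BP} for $\ga=0$; Gorin \cite{Gorin} in general]\label{thm:intro}
For all parameters satisfying \eqref{params}--\eqref{normalization} and every $i\ge1$,
\begin{align*}
\frac{\la_i(n)}{n}\to\al_i,\qquad
\frac{\la_i'(n)}{n}\to\frac{\be_i}{1-\q^{-1}},\qquad n\to\infty,
\end{align*}
almost surely with respect to $\rho^{\ab;\bb;\ga}$.
\end{theorem}

This was conjectured by Vershik and Kerov \cite{VK07}, in analogy with their theorem on characters of the infinite symmetric group \cite{VK81}. The case of the uniform measure on $\Ub$ is due to Borodin \cite{Borodin}.

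The right-hand side of \eqref{HL_measure} still defines a probability measure when $(0,\q^{-1})$ is replaced by any Macdonald parameters $q,t\in[0,1)$ and the normalization is adjusted. Our argument is the same for all $(q,t)$, and we present it in this generality. The outcome, Theorem~\ref{thm:main}, contains both \cite[Thms.~1.4 and~7.1]{BP} and the exponential concentration bound of \cite[Thm.~1.1]{Gorin}.

\subsection{Removing the first row}\label{sub:method}

Write $\Ab=(\ab;\bb;\Pl_\ga)$ and $W^{\Ab}(\la)=Q_\la(\Ab)P_\la(\Pl_1)$. Let $\bar\la$ be $\la$ without its first row, and let $\bar\Ab$ be $\Ab$ without the parameter $\al_1$. Our main tool is the inequality
\begin{align}\label{key_intro}
W^{\Ab}(\la)\le K\,\frac{g_{\la_1}(\Ab)}{\la_1!}\,W^{\bar\Ab}(\bar\la),
\end{align}
where $g_r=Q_{(r)}$ is the one-row function and $K$ depends only on $(q,t)$. For Hall--Littlewood functions, $K=(1-t)^{-2}$.

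For Schur functions in the variables $\al_1,\al_2,\ldots$, inequality \eqref{key_intro} with $K=1$ has a plain meaning. A tableau is determined by its first row and the remaining rows, and in a semistandard tableau the remaining rows do not contain the letter $1$. For general $(q,t)$, the reason is that the branching coefficient for the strip $\la/\mu$ agrees, up to a bounded factor, with the Pieri coefficient for the complementary strip $\mu/\bar\la$.

The generating series of the $g_r(\Ab)$ is an explicit product, which shows that $g_r(\Ab)=O\big((\al_1+\delta)^r\big)$ for every $\delta>0$. Hence $k$ applications of \eqref{key_intro} bound the distribution of $(\la_1,\ldots,\la_k)$ by multinomial weights with parameters close to $\al_1,\ldots,\al_k$. This gives the upper and the lower bounds on the rows at once. The columns are handled by transposition.

\begin{remark}[Earlier proofs]
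Bufetov and Petrov \cite{BP} construct a randomized RSK insertion which samples \eqref{HL_measure}, and then couple it with two auxiliary particle systems. Gorin's proof \cite{Gorin}, the simplest that we know of, needs no dynamics. It consists of a coupling between measures with different parameters \cite[\S3]{Gorin}, a separate analysis of specializations without $\al$'s \cite[\S4]{Gorin}, an approximation of skew Macdonald polynomials in several variables by a single monomial \cite[\S5]{Gorin}, and an exponential tilting argument which combines these \cite[\S6]{Gorin}. Here \eqref{key_intro} replaces the first three steps, and the last one shrinks to a binomial tail bound. We do not truncate $\ab$ or $\bb$, and the cases $\al_k=0$ and $\ga>0$ need no separate treatment.

Both earlier papers use the duality between rows and columns, and our Lemma~\ref{lemma:transpose} is the same standard computation as in \cite[\S2.4]{Gorin}. Hoeffding's inequality is also used in \cite{Gorin}.
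\end{remark}

\begin{remark}[Precursors of \eqref{key_intro}]
Deleting the first row is a familiar way of bounding $\la_1$ under Plancherel measures. Gorin does this for the pure Plancherel specialization in \cite[Lemma~4.2]{Gorin}. His estimate loses a factor $e^{O(n)}$, which is harmless there because the tail is superexponentially small. To locate a row of linear length one cannot afford such a loss, and one has to delete $\al_1$ together with the row.

Removing the $\al$'s one at a time, largest first, with the help of the Pieri rule and the growth rate of $g_r$, is the ``pole removal'' step in Matveev's classification \cite{Matveev}. That step develops an argument of Aissen, Schoenberg and Whitney \cite{ASW}.
\end{remark}

\begin{remark}[Multinomial bounds]
For Schur polynomials in finitely many variables, a pointwise comparison with the multinomial distribution underlies the proof by Hayashi and Matsumoto \cite{HM} of the Keyl--Werner theorem \cite{KW}; see also Christandl--Mitchison \cite[Thm.~1]{CM}. Corollary~\ref{cor:multinomial} below is a bound of the same kind for arbitrary $(\ab;\bb;\ga)$ and $(q,t)$.
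\end{remark}

\subsection{Outline of the paper}

In \S\ref{sec:prelim} we list the standard facts about Macdonald functions that we use. Inequality \eqref{key_intro} is established in \S\ref{sec:bound}, and the Law of Large Numbers is deduced from it in~\S\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Our notation mostly follows \cite{Macdonald} and \cite{BP}. Throughout, $q,t\in[0,1)$ are fixed, $0^0=1$, and $(a;q)_m=\prod_{0\le i<m}(1-aq^i)$ for $0\le m\le\infty$. Note that $(t;q)_\infty$ and $(q;q)_\infty$ lie in $(0,1]$.

\subsection{Young diagrams}

Let $|\la|$ be the number of boxes in a Young diagram $\la$, let $\la'$ be the transposed diagram, and put $\Yb_n=\{\la\colon|\la|=n\}$. We write $\mu\prec\la$ if $\la/\mu$ is a \emph{horizontal strip}, that is, if $\la'_j-\mu'_j\in\{0,1\}$ for all $j$. The diagram
\begin{align*}
\bar\la:=(\la_2,\la_3,\ldots)
\end{align*}
is obtained by shortening every nonempty column of $\la$ by one box. In particular, $\bar\la\prec\la$.

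\subsection{Macdonald symmetric functions}

Let $\Sym=\R[p_1,p_2,\ldots]$ be the algebra of symmetric functions, where the $p_m$ are the power sums. The Macdonald functions $P_\la=P_\la(\cdot\,|\,q,t)$ and $Q_\la=Q_\la(\cdot\,|\,q,t)$ are homogeneous of degree $|\la|$, and $Q_\la$ is a positive multiple of $P_\la$ \cite[VI.4, VI.6]{Macdonald}. At $q=0$ they are the Hall--Littlewood functions. Put $g_r:=Q_{(r)}$.

For a box of $\la$ in row $i$ and column $j$, and for the whole column $j$, set
\begin{align}\label{b_c}
b_\la(i,j):=\frac{1-q^{\la_i-j}\,t^{\la'_j-i+1}}{1-q^{\la_i-j+1}\,t^{\la'_j-i}},
\qquad
c_j(\la):=\prod_{i=1}^{\la'_j}b_\la(i,j).
\end{align}
For $\mu\prec\la$ define the positive numbers\footnote{In \cite[VI.(6.24)]{Macdonald} the product for $\psi_{\la/\mu}$ is restricted to rows that meet $\la/\mu$. This makes no difference, since $b_\la(i,j)=b_\mu(i,j)$ when neither row $i$ nor column $j$ meets $\la/\mu$.}
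\begin{align}\label{phi_psi}
\varphi_{\la/\mu}:=\prod_{j\colon\la'_j=\mu'_j+1}\frac{c_j(\la)}{c_j(\mu)},
\qquad
\psi_{\la/\mu}:=\prod_{j\colon\la'_j=\mu'_j}\frac{c_j(\mu)}{c_j(\la)}.
\end{align}
The \emph{Pieri rules} \cite[VI.(6.24.i--ii)]{Macdonald} state that
\begin{align}\label{Pieri}
g_rP_\mu=\sum_{\la}\varphi_{\la/\mu}P_\la,\qquad
g_rQ_\mu=\sum_{\la}\psi_{\la/\mu}Q_\la,
\end{align}
where both sums run over $\la\succ\mu$ with $|\la|=|\mu|+r$. The \emph{branching rule} \cite[VI.(7.9), (7.14)]{Macdonald} states that
\begin{align}\label{branching}
Q_\la(x_1,x_2,\ldots)=\sum_{\mu\prec\la}\varphi_{\la/\mu}\,x_1^{|\la|-|\mu|}\,Q_\mu(x_2,x_3,\ldots).
\end{align}
Finally, the automorphism $\omega_{t,q}\colon p_m\mapsto(-1)^{m-1}\frac{1-t^m}{1-q^m}\,p_m$ of $\Sym$ satisfies the \emph{duality} \cite[VI.(5.1)]{Macdonald}
\begin{align}\label{duality}
\omega_{t,q}P_{\la'}(\cdot\,|\,t,q)=Q_\la(\cdot\,|\,q,t),\qquad
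\omega_{t,q}Q_{\la'}(\cdot\,|\,t,q)=P_\la(\cdot\,|\,q,t).
\end{align}

\subsection{Specializations}

Take parameters \eqref{params} with $\sum_i(\al_i+\be_i)<\infty$. The \emph{specialization} $\Ab=(\ab;\bb;\Pl_\ga)$ is the homomorphism $\Sym\to\R$, $f\mapsto f(\Ab)$, given by
\begin{align}\label{spec}
p_m(\Ab)=\sum_{i\ge1}\al_i^m+(-1)^{m-1}\frac{1-q^m}{1-t^m}
\Big(\ga\mathbf 1_{m=1}+\sum_{i\ge1}\be_i^m\Big).
\end{align}
Equivalently,
\begin{align}\label{Pi}
\Pi(u;\Ab):=\sum_{r\ge0}g_r(\Ab)u^r
=e^{\ga u}\prod_{i\ge1}\frac{(t\al_iu;q)_\infty}{(\al_iu;q)_\infty}\,(1+\be_iu).
\end{align}
These specializations satisfy $P_\la(\Ab)\ge0$ and $Q_\la(\Ab)\ge0$ for all $\la$. This is the easy direction of Kerov's conjecture; for it and for \eqref{Pi} see Borodin--Corwin \cite[\S2.2.1]{BC}.

When all $\al_i$ and $\be_i$ vanish we write $\Pl_\ga$ for $\Ab$. By \eqref{Pi}, $g_r(\Pl_1)=1/r!$. We also put
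\begin{align*}
\Ab_i:=\big((\al_i,\al_{i+1},\ldots);\bb;\Pl_\ga\big),\qquad \bar\Ab:=\Ab_2.
\end{align*}
Since $p_m(\Ab)=\al_1^m+p_m(\bar\Ab)$, applying $\Ab$ amounts to setting $x_1=\al_1$ and applying $\bar\Ab$ in the variables $x_2,x_3,\ldots$.

\subsection{Coherent measures}

Define nonnegative weights $W^\Ab(\la):=Q_\la(\Ab)P_\la(\Pl_1)$. The Cauchy identity \cite[VI.(4.13)]{Macdonald} reads
\begin{align*}
\sum_\la Q_\la(\mathbf x)P_\la(\mathbf y)
=\exp\Big(\sum_{m\ge1}\frac1m\,\frac{1-t^m}{1-q^m}\,p_m(\mathbf x)p_m(\mathbf y)\Big).
\end{align*}
Taking the part of degree $n$ in $\mathbf x$ and specializing it, we get
\begin{align}\label{mass}
\sum_{\la\in\Yb_n}W^\Ab(\la)=\frac{p_1(\Ab)^n}{n!}.
\end{align}
Thus, if $p_1(\Ab)=1$, then $\M_n^\Ab(\la):=n!\,W^\Ab(\la)$ is a probability measure on $\Yb_n$, called the \emph{$(q,t)$-coherent measure}. For $(q,t)=(0,\q^{-1})$ the condition $p_1(\Ab)=1$ is \eqref{normalization}, and $\M_n^\Ab$ is the distribution \eqref{HL_measure}.

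\section{Multinomial bound for coherent measures}\label{sec:bound}

\subsection{Complementary strips}

We first compare the two kinds of coefficients in \eqref{phi_psi}.

\begin{lemma}\label{lemma:strips}
If $\mu\prec\la$, then $\bar\la\prec\mu$, and
\begin{align*}
(t;q)_\infty\le\frac{\varphi_{\la/\mu}}{\psi_{\mu/\bar\la}}\le\frac1{(q;q)_\infty}.
\end{align*}
\end{lemma}

\begin{figure}[htbp]
\begin{equation*}
\begin{array}{|c|c|c|c|c|c|c|}
\hline
\ &\ &\ &\ &\circ&\bullet&\bullet\\
\hline
\ &\ &\circ&\circ\\
\cline{1-4}
\circ&\bullet\\
\cline{1-2}
\end{array}
\end{equation*}
\caption{The strips $\la/\mu$ ($\bullet$) and $\mu/\bar\la$ ($\circ$) for $\la=(7,4,2)$ and $\mu=(5,4,1)$. Here $J=\{2,6,7\}$.}
\label{fig:strips}
\end{figure}

\begin{proof}
Columns $j>\la_1$ are empty in all three diagrams. For $j\le\la_1$, the length $\mu'_j$ is either $\la'_j=\bar\la'_j+1$ or $\la'_j-1=\bar\la'_j$, so $\bar\la\prec\mu$. Let $J$ be the set of $j\le\la_1$ of the second kind (see Fig.~\ref{fig:strips}). By \eqref{phi_psi},
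\begin{align*}
\varphi_{\la/\mu}=\prod_{j\in J}\frac{c_j(\la)}{c_j(\mu)},\qquad
\psi_{\mu/\bar\la}=\prod_{j\in J}\frac{c_j(\bar\la)}{c_j(\mu)}.
\end{align*}
By \eqref{b_c} we have $b_{\bar\la}(i,j)=b_\la(i+1,j)$, and so $c_j(\la)/c_j(\bar\la)=b_\la(1,j)$. Therefore
\begin{align*}
\frac{\varphi_{\la/\mu}}{\psi_{\mu/\bar\la}}
=\prod_{j\in J}\frac{1-q^{\la_1-j}\,t^{\la'_j}}{1-q^{\la_1-j+1}\,t^{\la'_j-1}}.
\end{align*}
Here $\la'_j\ge1$, and the exponents $\la_1-j$ are distinct and nonnegative. Hence the product of the numerators lies in $[(t;q)_\infty,1]$, and the product of the denominators lies in $[(q;q)_\infty,1]$.
\end{proof}

\subsection{Removing rows}

Set $K:=(t;q)_\infty^{-2}\,(q;q)_\infty^{-1}$.

\begin{proposition}\label{prop:key}
For every specialization $\Ab=(\ab;\bb;\Pl_\ga)$ and every Young diagram $\la$,
\begin{align*}
W^{\Ab}(\la)\le K\,\frac{g_{\la_1}(\Ab)}{\la_1!}\,W^{\bar\Ab}(\bar\la).
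\end{align*}
\end{proposition}

\begin{proof}
Put $r=\la_1$. We bound the two factors of $W^\Ab(\la)$ separately. All terms in the sums below are nonnegative.

Expand $g_rP_{\bar\la}$ by \eqref{Pieri}, apply $\Pl_1$, and keep only the term indexed by $\la$. Lemma~\ref{lemma:strips} with $\mu=\bar\la$ gives $\varphi_{\la/\bar\la}\ge(t;q)_\infty$, so
\begin{align}\label{P_bound}
P_\la(\Pl_1)\le\frac{1}{(t;q)_\infty}\,\frac{P_{\bar\la}(\Pl_1)}{r!}.
\end{align}

Next, each $\mu\prec\la$ satisfies $\mu\succ\bar\la$ and $|\mu|=|\bar\la|+m$ for some $0\le m\le r$, and then $|\la|-|\mu|=r-m$. Using in turn the branching rule, Lemma~\ref{lemma:strips}, and the Pieri rule, we get
\begin{align*}
Q_\la(\Ab)
&=\sum_{\mu\prec\la}\al_1^{|\la|-|\mu|}\varphi_{\la/\mu}\,Q_\mu(\bar\Ab)\\
&\le\frac1{(q;q)_\infty}\sum_{m=0}^{r}\al_1^{r-m}
\sum_{\substack{\mu\succ\bar\la\\|\mu|=|\bar\la|+m}}\psi_{\mu/\bar\la}\,Q_\mu(\bar\Ab)
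=\frac{Q_{\bar\la}(\bar\Ab)}{(q;q)_\infty}\sum_{m=0}^{r}\al_1^{r-m}g_m(\bar\Ab).
\end{align*}
On the other hand, \eqref{Pi} and the $q$-binomial theorem give
\begin{align*}
g_r(\Ab)=\sum_{m=0}^r\frac{(t;q)_{r-m}}{(q;q)_{r-m}}\,\al_1^{r-m}g_m(\bar\Ab)
\ge(t;q)_\infty\sum_{m=0}^r\al_1^{r-m}g_m(\bar\Ab).
\end{align*}
Consequently,
\begin{align}\label{Q_bound}
Q_\la(\Ab)\le\frac{g_r(\Ab)\,Q_{\bar\la}(\bar\Ab)}{(t;q)_\infty\,(q;q)_\infty}.
\end{align}
The claim is the product of \eqref{P_bound} and \eqref{Q_bound}.
\end{proof}

\begin{corollary}\label{cor:multinomial}
Let $p_1(\Ab)=1$, $k\ge1$, and $\delta>0$. There is a constant $C=C(q,t,\Ab,k,\delta)$ such that for all $n$ and all nonnegative integers $r_0,\ldots,r_k$ with sum $n$,
\begin{align}\label{multinomial}
\M_n^\Ab(\la_1=r_1,\ldots,\la_k=r_k)
\le C\,\frac{n!}{r_0!\,r_1!\cdots r_k!}\,(1-\al_1-\ldots-\al_k)^{r_0}\prod_{i=1}^k(\al_i+\delta)^{r_i}.
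\end{align}
\end{corollary}

\begin{proof}
Let $\la\in\Yb_n$ have first rows $r_1,\ldots,r_k$, and put $\nu=(\la_{k+1},\la_{k+2},\ldots)\in\Yb_{r_0}$. Applying Proposition~\ref{prop:key} to $\Ab_1,\ldots,\Ab_k$ in succession gives
\begin{align*}
\M_n^\Ab(\la)\le K^k\,n!\,W^{\Ab_{k+1}}(\nu)\prod_{i=1}^k\frac{g_{r_i}(\Ab_i)}{r_i!}.
\end{align*}
Distinct $\la$ give distinct $\nu$, and by \eqref{mass} the sum of $W^{\Ab_{k+1}}(\nu)$ over all $\nu\in\Yb_{r_0}$ equals $(1-\al_1-\ldots-\al_k)^{r_0}/r_0!$.

Since $\al_i$ is the largest $\al$-parameter of $\Ab_i$, the product \eqref{Pi} for $\Pi(u;\Ab_i)$ is holomorphic where $\al_i|u|<1$. So its Taylor series converges at $u_i=(\al_i+\delta)^{-1}$. The terms of this series are nonnegative, whence $g_r(\Ab_i)\le\Pi(u_i;\Ab_i)\,(\al_i+\delta)^r$ for all $r$. This proves \eqref{multinomial} with $C=K^k\prod_{i=1}^k\Pi(u_i;\Ab_i)$.
\end{proof}

\section{Proof of the Law of Large Numbers}\label{sec:proof}

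We now prove the general form of Theorem~\ref{thm:intro}. Put $\ka:=(1-q)/(1-t)$.

\begin{theorem}\label{thm:main}
Let $q,t\in[0,1)$, and let $\Ab=(\ab;\bb;\Pl_\ga)$ satisfy $p_1(\Ab)=1$. For each fixed $\eps\in(0,1)$, as $n\to\infty$,
\begin{align}
\M_n^\Ab\Big(\sup_{k\ge1}\Big|\frac{\la_k}{n}-\al_k\Big|>\eps\Big)&=O\big(e^{-\eps^2n}\big),\label{rows}\\
\M_n^\Ab\Big(\sup_{k\ge1}\Big|\frac{\la'_k}{n}-\ka\be_k\Big|>\eps\Big)&=O\big(e^{-\eps^2n}\big).\label{columns}
\end{align}
If random diagrams $\la(n)$ with distributions $\M_n^\Ab$ are defined on a common probability space, with any joint law, then almost surely $\la_k(n)/n\to\al_k$ and $\la'_k(n)/n\to\ka\be_k$ for all $k$.
\end{theorem}

\subsection{Row lengths}

Both $\la_k/n$ and $\al_k$ lie in $[0,1/k]$, so their difference can exceed $\eps$ in absolute value only for the finitely many $k<1/\eps$. It is thus enough to prove \eqref{rows} with the supremum replaced by one fixed $k$. Set
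\begin{align*}
\delta:=\frac{\eps^2}{k+4},\qquad \theta:=\frac{\al_k+\delta}{1+k\delta},
\qquad\text{so that}\qquad
|\theta-\al_k|=\frac{\delta(1-k\al_k)}{1+k\delta}\le\delta<\eps.
\end{align*}
Fix $r_k=r$ in \eqref{multinomial}, and sum over $r_0,\ldots,r_{k-1}$ by the multinomial theorem:
\begin{align*}
\M_n^\Ab(\la_k=r)
&\le C\binom nr(\al_k+\delta)^r\big(1-\al_k+(k-1)\delta\big)^{n-r}\\
&=C\,(1+k\delta)^n\binom nr\theta^r(1-\theta)^{n-r}.
\end{align*}
Hoeffding's inequality \cite[Thm.~1]{Hoeffding} says that for $s>0$ the binomial distribution with parameters $(n,\theta)$ gives mass at most $2e^{-2s^2n}$ to the set $\{r\colon|r/n-\theta|\ge s\}$. Taking $s=\eps-\delta$, we obtain
\begin{align*}
\M_n^\Ab\Big(\Big|\frac{\la_k}n-\al_k\Big|>\eps\Big)
\le2C\,e^{k\delta n-2(\eps-\delta)^2n}\le 2C\,e^{-\eps^2n},
\end{align*}
because $k\delta-2(\eps-\delta)^2\le(k+4)\delta-2\eps^2=-\eps^2$. This proves \eqref{rows}.

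\subsection{Column lengths}

\begin{lemma}\label{lemma:transpose}
If $\la$ has distribution $\M_n^\Ab$, then $\la'$ is distributed according to the $(t,q)$-coherent measure with the specialization $(\ka\bb;\ka\ab;\Pl_{\ka^2\ga})$. Here the specialization is defined by \eqref{spec} with $q$ and $t$ interchanged.
\end{lemma}

\begin{proof}
Evaluating on the power sums shows that $\Ab\circ\omega_{t,q}$ is the specialization $(\bb;\ab;\Pl_{\ka\ga})$ for the pair $(t,q)$, and that it sends $p_1$ to $\ka^{-1}$. In the same way, $\Pl_1\circ\omega_{t,q}$ is $\Pl_\ka$ for the pair $(t,q)$. By \eqref{duality},
\begin{align*}
Q_\la(\Ab\,|\,q,t)\,P_\la(\Pl_1\,|\,q,t)
&=P_{\la'}(\bb;\ab;\Pl_{\ka\ga}\,|\,t,q)\,Q_{\la'}(\Pl_\ka\,|\,t,q)\\
&=Q_{\la'}(\ka\bb;\ka\ab;\Pl_{\ka^2\ga}\,|\,t,q)\,P_{\la'}(\Pl_1\,|\,t,q).
\end{align*}
The second equality holds because $P_{\la'}$ and $Q_{\la'}$ are homogeneous and proportional. The rescaled specialization sends $p_1$ to $1$, as required.
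\end{proof}

The bound \eqref{rows} was proved for all $q,t\in[0,1)$. Applied to the measure of Lemma~\ref{lemma:transpose}, it becomes \eqref{columns}.

\subsection{Completing the proof}

The bounds \eqref{rows} and \eqref{columns} are summable in $n$. The Borel--Cantelli lemma, applied for $\eps=\frac12,\frac13,\ldots$, gives the almost sure convergence and completes the proof of Theorem~\ref{thm:main}.

For $(q,t)=(0,\q^{-1})$ we have $\ka=1/(1-\q^{-1})$. By \eqref{HL_measure}, the Jordan types $\la(n)$ on the probability space $(\Ub,\rho^{\ab;\bb;\ga})$ have distributions $\M_n^\Ab$. Theorem~\ref{thm:intro} follows. \qed

\end{document}
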